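\documentclass[british]{amsart}

\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}

\newcommand\Cb{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\oQ{\overline{\mathbb{Q}}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Oc{\mathcal{O}}
\newcommand\bn{\mathbf{n}}
\newcommand\bg{\boldsymbol{\gamma}}
\DeclareMathOperator\td{tr.deg.}

\title[Generic solutions of polynomial exponential equations]{Generic solutions
  of polynomial exponential equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Mantova proved that, under Schanuel's conjecture, an irreducible equation
  $p(z,\exp(z))=0$ involving both $z$ and $\exp(z)$ has solutions transcendental
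  over any prescribed finitely generated field. With Zannier, he also showed
  unconditionally that a finite-dimensional $\Q$-vector space contains only
  finitely many solutions.

  We give one short argument for both results. It uses the extension theorem for
  valuations, the basic properties of the Weil height and, for the unconditional
  statement, the Gelfond--Schneider theorem. The theorems of G\"unayd\i n,
  Zannier, Bertini--Noether and Baker used in the original proofs are not
  needed.
\end{abstract}

\maketitle

\section{The problem}

Zilber's conjectural description of the complex exponential field \cite{Zilber}
has two unproved ingredients. The first is Schanuel's conjecture. The second,
strong exponential-algebraic closedness, predicts generic solutions for systems
of exponential equations that are not overdetermined. In one variable it concerns
the equation
\begin{equation}
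  p(z,\exp(z))=0,\label{eq:orig}
\end{equation}
and it reads as follows.

\begin{conjecture}[\cite{Zilber}]
  \label{conj:main}Let $k$ be a finitely generated subfield of $\Cb$, and let
  $p\in k[x,y]$ be irreducible and involve both variables. Then \eqref{eq:orig}
  has a solution $z\in\Cb$ with $\td_{k}(z,\exp(z))=1$.
\end{conjecture}

Marker \cite{Marker} derived this from Schanuel's conjecture for $p$ with
algebraic coefficients. The general case is due to Mantova.\footnote{It is also
  stated in the earlier preprint \cite{GMP}. The last step there takes the
  constants in a bound of Laurent to be independent of the coefficients of the
  equation, which the equations $2^{m}-a=0$ rule out.}

\begin{thm}[{\cite[Thm.~1.2]{Mantova}}]
  \label{thm:main}Schanuel's conjecture implies Conjecture~\ref{conj:main}.
\end{thm}

The substance of this theorem is a finiteness statement. Call $p\in\Cb[x,y]$
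\emph{admissible} if, for every $a\in\Cb$, neither $p(a,y)$ nor $p(x,a)$ is the
zero polynomial. A polynomial that involves both variables and is irreducible
over some field $k\subseteq\Cb$ is admissible: otherwise it would be divisible by
$m(x)$ or $m(y)$, where $m$ is the minimal polynomial over $k$ of the offending
$a$.

\begin{thm}[{cf.\ \cite[Thm.~1.3]{Mantova}}]
  \label{thm:finite}If $p$ is admissible, then every finite-dimensional
  $\Q$-linear subspace of $\Cb$ contains only finitely many solutions of
  \eqref{eq:orig}.
\end{thm}

The proof in \cite{Mantova} is the only complete one known to us. It first bounds
the denominators of the solutions by a theorem of G\"unayd\i n \cite{Gunaydin}.
It then makes the exponentials algebraic by Zannier's theorem on exponential
equations over function fields \cite{Zannier}. Next it specialises $2\pi i$ to
$0$, which requires algebraic independence of logarithms, and it concludes by
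comparing heights. The unconditional version, in the appendix by Mantova and
Zannier, replaces the specialisation with Baker's theorem and a variant of the
Bertini--Noether theorem.

We prove both theorems without these tools, by making three changes. First, we
work in a counterexample of least dimension, where a single valuation shows that
the exponentials are algebraic. Second, we rescale the variable before
specialising. Then only one ratio of logarithms has to be transcendental, so the
Gelfond--Schneider theorem suffices and no separate unconditional argument is
needed. Third, we postpone the denominators until everything is algebraic, at
which point Northcott's theorem disposes of them.

The case of Gelfond--Schneider that we use is immediate from Schanuel's
conjecture, so Theorem~\ref{thm:main} needs no transcendence result beyond its
own hypothesis. Apart from that case, the proof of Theorem~\ref{thm:finite} uses
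nothing about $\exp$ except that it is a homomorphism with infinite cyclic
kernel. It therefore applies to abstract exponential fields, as the original
proof does.

\subsection*{Attribution}

Proposition~\ref{prop:linear} and the use of Hadamard's theorem come from
\cite{Marker}. From \cite{Mantova} we take the aim of reducing to algebraic
exponentials (credited there to Zannier), the idea of removing $2\pi i$ by a
specialisation, and the final comparison of linear and logarithmic growth of
heights. The idea of bounding denominators goes back to \cite{GMP,Gunaydin}. The
arguments with valuations and with Northcott's theorem are standard devices; our
contribution is to arrange the proof so that they suffice. A recent preprint of
Bays \cite{Bays} concerns a reduction to algebraic exponentials for strong
exponential-algebraic closedness in general. We have not seen its proofs, which
may overlap with \S\ref{sub:exp}.

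\section{Proof}

Throughout, $p(x,y)=\sum_{j}p_{j}(x)y^{j}$ is admissible, and a bar denotes
algebraic closure in $\Cb$. The steps are these:

\begin{enumerate}
\item under Schanuel's conjecture, the non-generic solutions span a space of
  finite dimension over $\Q$ (\S\ref{sub:linear});
\item in a counterexample $L$ to Theorem~\ref{thm:finite} of least dimension,
  non-zero linear maps are finite-to-one on the solutions (\S\ref{sub:minimal});
\item consequently $\exp(L)\subseteq\oQ$ (\S\ref{sub:exp});
\item the equation specialises to one over $\oQ$ (\S\ref{sub:coeff});
\item heights give a contradiction (\S\ref{sub:finite}).
\end{enumerate}

Only the first step is conditional.

\subsection{\label{sub:linear}Reduction to finite dimension}

Schanuel's conjecture asserts that
\[
  \td_{\Q}(z_{1},\dots,z_{n},\exp(z_{1}),\dots,\exp(z_{n}))\geq n
\]
whenever $z_{1},\dots,z_{n}\in\Cb$ are linearly independent over $\Q$.

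\begin{prop}
  \label{prop:linear}Assume Schanuel's conjecture, and let $k\subset\Cb$ be a
  finitely generated field containing the coefficients of $p$. Then the
  solutions of \eqref{eq:orig} in $\overline{k}$ span a finite-dimensional space
  over $\Q$.
\end{prop}
\begin{proof}
  For such a solution $z$, the number $\exp(z)$ is a root of the non-zero
  polynomial $p(z,y)$, so it also lies in $\overline{k}$. Hence at most
  $\td_{\Q}(k)$ of these solutions can be linearly independent.
\end{proof}

\subsection{\label{sub:minimal}Reduction to a minimal counterexample}

Suppose that Theorem~\ref{thm:finite} is false. Among all pairs consisting of an
admissible $p$ and a finite-dimensional $\Q$-subspace $L\subset\Cb$ such that
\[
  S:=\{z\in L\,:\,p(z,\exp(z))=0\}
\]
is infinite, choose one with $\dim L$ least. We keep this pair fixed until we
reach a contradiction, and we put $L_{0}:=L\cap\Q\pi i$.

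\begin{prop}
  \label{prop:fibres}Every non-zero homomorphism $\varphi$ from $L$ to a
  torsion-free abelian group is finite-to-one on $S$.
\end{prop}
\begin{proof}
  As the target is torsion-free, $\ker\varphi$ is a proper $\Q$-subspace of $L$.
  Fix $z_{0}\in S$. If $z\in S$ and $\varphi(z)=\varphi(z_{0})$, then $z-z_{0}$
  lies in $\ker\varphi$ and solves \eqref{eq:orig} for the admissible polynomial
  $p(z_{0}+x,\exp(z_{0})y)$. By minimality there are only finitely many such $z$.
\end{proof}

\subsection{\label{sub:exp}Reduction to algebraic exponentials}

Chevalley's extension theorem \cite[Lem.~5.19, Thm.~5.21]{AM} says that a
homomorphism from a subring of a field $F$ to an algebraically closed field
extends to a valuation ring of $F$, in such a way that the kernel is the maximal
ideal. For transcendental $t\in\Cb$, apply it to the map $\oQ[t]\to\oQ$ given by
$t\mapsto0$. The result is the following.

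\begin{thm}[Chevalley]
  \label{thm:chevalley}Let $t\in\Cb$ be transcendental. There are a valuation $v$
  on $\Cb$, with values in an ordered abelian group, and a ring homomorphism
  $\sigma$ from $\Oc:=\{a:v(a)\geq0\}$ to $\oQ$, such that $v(t)>0$, $v$ vanishes
  on $\oQ^{*}$, $\sigma$ is the identity on $\oQ$, and
  $\ker\sigma=\{a:v(a)>0\}$.
\end{thm}

Recall that in a vanishing sum of non-zero terms, the least valuation occurs at
least twice. Since $v$ vanishes on $\Q^{*}$, non-zero numbers with pairwise
distinct valuations are therefore linearly independent over $\Q$. Thus $v$ takes
only finitely many values on any finite-dimensional $\Q$-subspace of $\Cb$.

\begin{prop}
  \label{prop:exp}We have $\exp(L)\subseteq\oQ^{*}$.
\end{prop}
\begin{proof}
  Suppose that some $t\in\exp(L)$ is transcendental, and take $v$ as in
  Theorem~\ref{thm:chevalley}. Then $\varphi(z):=v(\exp(z))$ is a non-zero
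  homomorphism from $L$ to the value group, which is torsion-free.

  Let $z\in S$. The sum $\sum_{j}p_{j}(z)\exp(z)^{j}$ vanishes, but not all of
  its terms do. Two of the non-zero terms, with indices $j\neq m$ say, must then
  have the same valuation, so that
  \[
    (j-m)\,\varphi(z)=v(p_{m}(z))-v(p_{j}(z)).
  \]
  All the numbers $p_{j}(z)$ with $z\in L$ lie in one finite-dimensional
  $\Q$-space, spanned by the products of a coefficient of $p$ with at most
  $\deg p$ factors taken from a basis of $L$. The right-hand side therefore
  ranges over a finite set. So $\varphi(S)$ is finite, contradicting
  Proposition~\ref{prop:fibres}.
\end{proof}

\subsection{\label{sub:coeff}Reduction to algebraic coefficients}

Adding an element of $L_{0}$ to $z$ does not change the height of $\exp(z)$. To
compare heights, we therefore want to replace $z$ by a quantity that ignores
$L_{0}$ as well. This is where transcendence enters.

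\begin{thm}[{Gelfond--Schneider, see \cite[Thm.~10.1]{Niven}}]
  \label{thm:GS}If $\alpha\in\oQ\setminus\{0,1\}$ and $\beta\in\oQ\setminus\Q$,
  then every value of $\alpha^{\beta}$ is transcendental.
\end{thm}

We need only the case $\alpha=-1$: if $c\notin\Q\pi i$ and $\exp(c)\in\oQ$, then
$\pi i/c$ is transcendental. Schanuel's conjecture gives this directly, since it
makes $\pi i$ and $c$ algebraically independent.

\begin{prop}
  \label{prop:coeff}There are a non-zero $\Q$-linear map $\lambda:L\to\oQ$ and a
  non-zero polynomial $f\in\oQ[x,y]$ such that
  \begin{equation}
    f(\lambda(z),\exp(z))=0\quad\text{for all }z\in S,\label{eq:alg}
  \end{equation}
  and such that $\lambda(L_{0})=0$ if $L\neq L_{0}$.
\end{prop}
\begin{proof}
  If $0\neq L_{0}\neq L$, pick $c\in L\setminus L_{0}$ and let $t:=\pi i/c$. This
  number is transcendental by Proposition~\ref{prop:exp} and
  Theorem~\ref{thm:GS}. In the other cases the last requirement is automatic, and
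  we let $t$ be any transcendental number. Take $v$, $\Oc$ and $\sigma$ as in
  Theorem~\ref{thm:chevalley}.

  Choose a non-zero $b\in L$ of least valuation. Then $z/b\in\Oc$ for all
  $z\in L$, and we may define
  \[
    \lambda(z):=\sigma(z/b).
  \]
  This map is $\Q$-linear and $\lambda(b)=1$. When $0\neq L_{0}\neq L$, we have
  $v(\pi i)>v(c)\geq v(b)$, so $\lambda(\pi i)=0$.

  Divide $p(bx,y)$ by one of its coefficients of least valuation. This gives
  $g\in\Oc[x,y]$ with a coefficient equal to $1$, so applying $\sigma$ to the
  coefficients of $g$ gives a non-zero $f\in\oQ[x,y]$. For $z\in S$ we have
  $g(z/b,\exp(z))=0$. Since $\sigma$ fixes the algebraic number $\exp(z)$,
  applying it to this equality yields \eqref{eq:alg}.
\end{proof}

\subsection{\label{sub:finite}Finiteness}

Let $h:\oQ\to\R_{\geq0}$ be the absolute logarithmic Weil height, with $h(0)=0$.
For $\bn\in\Z^{r}$ and $\bg\in(\oQ^{*})^{r}$, write $|\bn|:=\max_{j}|n_{j}|$ and
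$\bg^{\bn}:=\prod_{j}\gamma_{j}^{n_{j}}$. We use four standard facts.

\begin{enumerate}
\item[(H1)] $h(\alpha\beta)\leq h(\alpha)+h(\beta)$ and
  $h(\alpha+\beta)\leq h(\alpha)+h(\beta)+\log2$. For $\alpha\neq0$ and a
  non-zero integer $m$, $h(\alpha^{m})=|m|h(\alpha)$ and $h(m)=\log|m|$.
\item[(H2)] (Northcott) A set of algebraic numbers of bounded degree and bounded
  height is finite.
\item[(H3)] A root of a non-zero polynomial $\sum_{j}a_{j}y^{j}\in\oQ[y]$ has
  height at most $\log2+\sum_{j}h(a_{j})$.
\item[(H4)] If $\gamma_{1},\dots,\gamma_{r}$ are multiplicatively independent,
  there is $\varepsilon>0$ with $h(\bg^{\bn})\geq\varepsilon|\bn|$ for all
  $\bn\in\Z^{r}$.
\end{enumerate}

For (H1) and (H2) see \cite[\S1.5, Thm.~1.6.8]{BG}. Fact (H3) is Cauchy's bound
for the roots of a polynomial, summed over all places. For (H4), note that
$\bn\mapsto h(\bg^{\bn})$ extends to a seminorm on $\R^{r}$ by (H1). If it
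vanished on a line, it would be bounded on the infinitely many lattice points
within distance $1$ of that line, contradicting (H2). So it is a norm, and hence
equivalent to $|\cdot|$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
  We continue with the minimal counterexample, and take $\lambda$ and $f$ from
  Proposition~\ref{prop:coeff}. As $p(x,a)$ is never the zero polynomial, $\exp$
  is finite-to-one on $S$. To get a contradiction, it is enough to find an
  infinite subset of $S$ on which $\exp$ takes finitely many values.

  Let $c_{1},\dots,c_{r}$ be a basis of a complement of $L_{0}$ in $L$. The
  numbers $\gamma_{j}:=\exp(c_{j})$ are algebraic by Proposition~\ref{prop:exp},
  and they are multiplicatively independent because
  $L\cap2\pi i\Z\subseteq L_{0}$. Let $K$ be a number field containing the
  $\gamma_{j}$, the coefficients of $f$ and the space $\lambda(L)$.

  Only finitely many $a$ make $f(a,y)$ the zero polynomial. By
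  Proposition~\ref{prop:fibres} applied to $\lambda$, the set
  \[
    S':=\{z\in S\,:\,f(\lambda(z),y)\text{ is not the zero polynomial}\}
  \]
  is infinite. By \eqref{eq:alg}, $[K(\exp(z)):K]\leq\deg f$ for all $z\in S'$.

  Taking integer parts of the coordinates, write each $z\in S'$ as
  \[
    z=u+\sum_{j}n_{j}c_{j},\qquad u\in L_{0}+\sum_{j}\theta_{j}c_{j},
  \]
  with $n_{j}\in\Z$ and $\theta_{j}\in\Q\cap[0,1)$. The number
  $\exp(u)=\exp(z)\bg^{-\bn}$ lies in $K(\exp(z))$, so its degree is bounded. Its
  height is at most $\sum_{j}h(\gamma_{j})$ by (H1), because
  $\exp(u)^{N}=\prod_{j}\gamma_{j}^{N\theta_{j}}$ for a sufficiently divisible
  integer $N>0$. By (H2), $\exp(u)$ has a constant value $\eta$ on some infinite
  set $S''\subseteq S'$. If $r=0$, then $\exp(z)=\eta$ on $S''$ and we are done.

  If $r>0$, then $\lambda(L_{0})=0$. The elements $u$ arising from $S''$ differ
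  by elements of $L\cap2\pi i\Z\subseteq L_{0}$, so $\lambda(u)$ also has a
  constant value $\mu$. Thus
  \[
    \exp(z)=\eta\,\bg^{\bn},\qquad\lambda(z)=\mu+\sum_{j}n_{j}\lambda(c_{j})
    \qquad\text{for all }z\in S''.
  \]
  By (H1), the number $\lambda(z)$, and with it each coefficient of
  $f(\lambda(z),y)$, has height $O(\log(2+|\bn|))$. By (H3), so does the root
  $\exp(z)$. Together with (H4), this gives
  \[
    \varepsilon|\bn|\leq h(\bg^{\bn})\leq h(\exp(z))+h(\eta)\leq C\log(2+|\bn|),
  \]
  where $\varepsilon>0$ and $C$ do not depend on $z\in S''$. Hence $\bn$ is
  bounded, and $\exp(z)=\eta\,\bg^{\bn}$ takes finitely many values on $S''$.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $k$ and $p$ be as in Conjecture~\ref{conj:main}, so that $p$ is admissible.
  By Proposition~\ref{prop:linear} and Theorem~\ref{thm:finite}, only finitely
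  many solutions of \eqref{eq:orig} lie in $\overline{k}$.

  On the other hand, there are infinitely many solutions in $\Cb$. Indeed, by
  Hadamard's factorisation theorem, an entire function of order at most $1$ with
  finitely many zeros has the form $q(z)\exp(az)$, with $q$ a polynomial and
  $a\in\Cb$. The functions $\exp(az)$, for $a\in\Cb$, are linearly independent
  over $\Cb[z]$. So if $p(z,\exp(z))$ had this form, only one $p_{j}$ would be
  non-zero. But $p_{0}\neq0$ by admissibility, and $p_{j}\neq0$ for some $j>0$
  because $p$ involves $y$.

  Some solution $z$ is therefore transcendental over $k$. As $\exp(z)$ is a root
  of the non-zero polynomial $p(z,y)$, we conclude that $\td_{k}(z,\exp(z))=1$.
\end{proof}

\end{document}
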